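\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg inequality]{A short proof of the sharp stability of the Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Caffarelli-Kohn-Nirenberg (CKN) inequality
\[
\bigg(\int_{\bbr^N}|x|^{-b(p+1)}|u|^{p+1}dx\bigg)^{\frac{2}{p+1}}\leq C_{a,b,N}\int_{\bbr^N}|x|^{-2a}|\nabla u|^2dx
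\]
in the region where its extremal function is radial, and give short proofs of two theorems of Wei and Wu:
\begin{enumerate}
\item[$(1)$] the deficit controls the squared distance to the extremal functions;
\item[$(2)$] a nonnegative function with the energy of $\nu$ bubbles and a small residual $\Gamma$ in the Euler-Lagrange equation is close to a sum of $\nu$ bubbles, with the sharp rate $\Gamma$, $\Gamma|\log\Gamma|^{1/2}$ or $\Gamma^{p/2}$.
\end{enumerate}
The interaction of the bubbles is read off from the first integral of an ordinary differential equation, and the periodic solutions of this equation show that the rates are sharp. No finite-dimensional reduction, weighted norm or expansion of interaction integrals is needed. The original statements include parameters for which they are false: the Felli-Schneider curve, as is known, and in $(2)$ the case $a=b>0$ with $\nu+\frac12\geq(\frac{N-2}{N-2-2a})^{N-1}$. We give counterexamples in these cases and prove the theorems in all the others.

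\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Sharp stability; Profile decomposition; First integral.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35A23; 35B33; 35B35; 35J20.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the inequality of Caffarelli, Kohn and Nirenberg \cite{CKN},
\begin{equation}\label{ckn}
\bigg(\int_{\bbr^N}|x|^{-b(p+1)}|u|^{p+1}dx\bigg)^{\frac{2}{p+1}}\leq C_{a,b,N}\int_{\bbr^N}|x|^{-2a}|\nabla u|^2dx,
\end{equation}
with its best constant $C_{a,b,N}$, for
\[
N\geq3,\quad a<a_c:=\frac{N-2}{2},\quad a\leq b<a+1,\quad p=\frac{N+2(1+a-b)}{N-2(1+a-b)}.
\]
Here $u$ belongs to $D^{1,2}_a$, the completion of $C_c^\infty(\bbr^N)$ in the norm $(\int|x|^{-2a}|\nabla u|^2dx)^{1/2}$. The Euler-Lagrange equation
\begin{equation}\label{EL}
-\dv(|x|^{-2a}\nabla u)=|x|^{-b(p+1)}|u|^{p-1}u
\end{equation}
is solved by the bubbles $W_\tau(x)=\tau^{\kappa}W(\tau x)$, $\tau>0$, where
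\[
\kappa=a_c-a,\qquad W(x)=\big(2(p+1)\kappa^2\big)^{\frac1{p-1}}\big(1+|x|^{\kappa(p-1)}\big)^{-\frac2{p-1}}.
\]
For $a<0$, Felli and Schneider \cite{FS} showed that $W$ is not extremal below the curve
\[
b_{FS}(a)=\frac{N\kappa}{2\sqrt{\kappa^2+N-1}}-\kappa .
\]
We work in the region
\begin{equation}\label{region}
a<0,\ \ b_{FS}(a)<b<a+1,\qquad\text{or}\qquad a\geq0,\ \ a\leq b<a+1,\ \ a+b>0.
\end{equation}
There, and also on the curve, the bubbles are the only positive solutions of \eqref{EL} in $D^{1,2}_a$, and the extremal functions form the set $\cZ=\{cW_\tau\mid c\neq0,\ \tau>0\}$ (cf. \cite{CC,CW,DEL}).

\vskip0.12in

Bianchi and Egnell \cite{BE} proved that the deficit in the Sobolev inequality ($a=b=0$) controls the squared distance to the extremal functions. The Hardy-Sobolev case was treated in \cite{RSW}. The first theorem of Wei and Wu \cite[Theorem~1.1]{WW} is the corresponding result for \eqref{ckn}.

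\begin{theorem}\label{thmA}
Assume \eqref{region}. Then for all $u\in D^{1,2}_a$,
\[
\dist^2_{D^{1,2}_a}(u,\cZ)\lesssim\|u\|^2_{D^{1,2}_a}-C_{a,b,N}^{-1}\bigg(\int_{\bbr^N}|x|^{-b(p+1)}|u|^{p+1}dx\bigg)^{\frac{2}{p+1}}.
\]
\end{theorem}

For almost solutions of \eqref{EL}, several bubbles may be present. When $a=b=0$ this is described by Struwe's decomposition \cite{St}. Its sharp quantitative form is due to Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, to Figalli and Glaudo \cite{FG} for $N\leq5$, and to Deng, Sun and Wei \cite{DSW} for $N\geq6$. To state the second theorem of Wei and Wu \cite[Theorem~1.3]{WW}, fix an integer $\nu\geq1$ and put
\[
\Gamma(u)=\big\|\dv(|x|^{-2a}\nabla u)+|x|^{-b(p+1)}|u|^{p-1}u\big\|_{(D^{1,2}_a)'},\quad
\cZ_0^\nu=\Big\{\sum_{j=1}^\nu W_{\tau_j}\ \Big|\ \tau_j>0\Big\},
\]
\[
\omega(s)=\begin{cases}
s,& p>2\text{ or }\nu=1,\\
s(1+|\log s|)^{\frac12},& p=2\text{ and }\nu\geq2,\\
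s^{\frac p2},& 1<p<2\text{ and }\nu\geq2.
\end{cases}
\]

\begin{theorem}\label{thmB}
Assume \eqref{region}. If $a=b$, assume also that
\begin{equation}\label{threshold}
\nu+\frac12<\Big(\frac{a_c}{a_c-a}\Big)^{N-1}.
\end{equation}
Then there is $\delta>0$ such that every nonnegative $u\in D^{1,2}_a$ with
\begin{equation}\label{window}
\Big(\nu-\frac12\Big)(C_{a,b,N}^{-1})^{\frac{p+1}{p-1}}<\|u\|^2_{D^{1,2}_a}<\Big(\nu+\frac12\Big)(C_{a,b,N}^{-1})^{\frac{p+1}{p-1}}
\end{equation}
and $\Gamma(u)\leq\delta$ satisfies
\begin{equation}\label{main}
\dist_{D^{1,2}_a}(u,\cZ_0^\nu)\lesssim\omega(\Gamma(u)).
\end{equation}
The rate is sharp: there are positive $u_n$ satisfying \eqref{window} such that $0<\Gamma(u_n)\to0$ and $\dist_{D^{1,2}_a}(u_n,\cZ_0^\nu)\gtrsim\omega(\Gamma(u_n))$.
\end{theorem}

In the arXiv version of \cite{WW}, both theorems are stated also on the curve $b=b_{FS}(a)$, and \eqref{threshold} is not assumed. The statements are false in these additional cases.

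\begin{theorem}\label{thmC}
\begin{enumerate}
\item[$(1)$] If $a<0$ and $b=b_{FS}(a)$, then the conclusion of Theorem~\ref{thmA} fails, and \eqref{main} fails for every $\nu$.
\item[$(2)$] If $a=b>0$ and \eqref{threshold} does not hold, then there are positive $u_n$ satisfying \eqref{window} with $\Gamma(u_n)\to0$ and $\dist_{D^{1,2}_a}(u_n,\cZ_0^\nu)\gtrsim1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The failure on the curve is known; see \cite{FP,ZZ,WW2}, where the correct exponents are found. Part $(2)$ is caused by Aubin-Talenti bubbles concentrating away from the origin. This phenomenon is familiar for Hardy potentials \cite{Sm} and on hyperbolic space \cite{WYY}, where the $L^2$ norm is used, as it is below, to tell the two kinds of bubbles apart. Condition \eqref{threshold} is needed only for compactness: near $\cZ_0^\nu$, estimate \eqref{main} holds without it (Proposition~\ref{local}).
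\end{remark}

Let $d$ be the distance in \eqref{main}, and let $Q$ be the largest interaction between two bubbles of a closest element of $\cZ_0^\nu$. Theorem~\ref{thmB} comes from the two inequalities
\begin{equation}\label{two}
d\lesssim\Gamma+\omega(Q),\qquad Q\lesssim\Gamma+d^2,
\end{equation}
because $\omega(Q)^2=o(Q)$. The proof in \cite{WW} solves a projected nonlinear problem in weighted supremum norms, and uses the solution both for the estimate and for its sharpness. The simplest earlier argument known to us is that of Chen, Fan and Liao \cite{CFL} for the equation $\Delta u-u+u^p=0$ in Euclidean space. They observed that the first inequality needs only nondegeneracy and the $L^2$ size of the error. We take this observation from them (Lemmas~\ref{error} and \ref{linear}). To bound $Q$, they test the equation against derivatives of the bubbles and expand the resulting interaction integrals, in the spirit of \cite{FG,DSW,WW}.

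We replace that step by a one-dimensional argument. In Emden-Fowler variables, a smoothed spherical mean of $u$ almost solves an autonomous ordinary differential equation. Its first integral is $O(\Gamma+d^2)$ everywhere, and evaluating it at the minimum between two bubbles gives the second inequality (Lemma~\ref{neck}). The periodic solutions of the same equation give explicit sharp examples, which are positive from the start. The relation between this first integral and the size of a neck is classical in the study of singular Yamabe metrics \cite{CGS,KMPS}. Finally, Theorem~\ref{thmA} follows from the case $\nu=1$ by Ekeland's principle, a device known in variational analysis \cite{DMN}. Apart from standard tools, the only result we quote is the classification in Theorem~\ref{rigid}, which is also the starting point of \cite{WW}. No result of \cite{WW} or \cite{CFL} is used.

\vskip0.12in

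\noindent{\bf\large Notations.} We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $N,a,b,\nu$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. We put $x_\pm=\max\{\pm x,0\}$ and $2^*=\frac{2N}{N-2}$. The function $\omega$, with $\omega(0)=0$, is increasing and satisfies
\begin{equation}\label{omega}
\omega(2s)\lesssim\omega(s),\qquad\text{and}\qquad s\leq\omega(s)=o(s^{\frac12})\ \text{ as }s\to0.
\end{equation}

\section{Preliminaries}
Let $\cC=\bbr\times\mathbb S^{N-1}$, with points $(t,\theta)$, and let $H=H^1(\cC)$ with
\[
\langle v,w\rangle=\int_\cC\nabla v\cdot\nabla w+\kappa^2vw,\qquad\|v\|^2=\langle v,v\rangle.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\cC)$. The Emden-Fowler transformation
\begin{equation}\label{EF}
u(x)=|x|^{-\kappa}v\Big(-\ln|x|,\frac{x}{|x|}\Big)
\end{equation}
is an isometry of $D^{1,2}_a$ onto $H$ \cite[Proposition~2.2]{CW}. It turns \eqref{ckn} into $\mu\|v\|_{p+1}^2\leq\|v\|^2$, where $\mu=C_{a,b,N}^{-1}$, and \eqref{EL} into $Av=|v|^{p-1}v$, where $A=-\partial_t^2-\Delta_\theta+\kappa^2$. The bubbles become $\Psi_s(t)=\Psi(t-s)$, with
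\[
\Psi(t)=\Big(\frac{(p+1)\kappa^2}{2}\Big)^{\frac1{p-1}}\Big(\cosh\frac{\kappa(p-1)t}{2}\Big)^{-\frac2{p-1}}.
\]
We keep the names $\cZ$ and $\cZ_0^\nu$ for the transformed sets. Note that
\begin{equation}\label{psi}
\Psi(t)\sim e^{-\kappa|t|},\qquad(\Psi')^2=V(\Psi)\leq\kappa^2\Psi^2,\qquad V(y):=\kappa^2y^2-\frac{2}{p+1}y^{p+1}.
\end{equation}

\begin{theorem}[\cite{CC,CW,DEL}]\label{rigid}
Assume \eqref{region}, or $a<0$ and $b=b_{FS}(a)$. Then every nonzero nonnegative solution $v\in H$ of $Av=v^p$ is some $\Psi_s$. Moreover $\Psi$ is extremal, so that $\|\Psi\|^2=\|\Psi\|_{p+1}^{p+1}=\mu^{\frac{p+1}{p-1}}$.
\end{theorem}

Let $S$ be the best Sobolev constant. With $a=b=0$, the transformation \eqref{EF} gives
\begin{equation}\label{sob}
S\|w\|_{2^*}^2\leq\int_\cC|\nabla w|^2+a_c^2w^2,
\end{equation}
and the corresponding profile $\Psi^0$ has $\int_\cC(\Psi^0)^{2^*}=S^{N/2}$. If $a=b$, then $p+1=2^*$ and $\Psi(t)=(\kappa/a_c)^{a_c}\Psi^0(\kappa t/a_c)$. Hence
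\begin{equation}\label{ratio}
S^{\frac N2}=(a_c/\kappa)^{N-1}\|\Psi\|^2\qquad\text{if }a=b.
\end{equation}

We next recall the proof of nondegeneracy (cf. \cite{FS}). By \eqref{psi}, $\xi=\Psi^{\frac{p+1}{2}}$ satisfies
\begin{equation}\label{xi}
-\xi''+\kappa^2\xi-p\Psi^{p-1}\xi=-\Lambda\xi,\qquad\Lambda=\kappa^2\Big(\frac{(p+1)^2}{4}-1\Big).
\end{equation}
Since $p+1=N/(\kappa+b)$, for $a<0$ we have $\Lambda<N-1$ if $b>b_{FS}(a)$, and $\Lambda=N-1$ if $b=b_{FS}(a)$. In the second case of \eqref{region}, $\kappa\leq a_c$ and $p+1\leq2^*$, and one of these inequalities is strict. So again $\Lambda<N-1$.

\begin{lemma}\label{nondeg}
Assume \eqref{region}. If $\phi\in H$ and $A\phi=p\Psi^{p-1}\phi$, then $\phi\in\bbr\Psi'$.
\end{lemma}
\begin{proof}
Since $\xi>0$, the number $-\Lambda$ is the bottom of the spectrum of $-\partial_t^2+\kappa^2-p\Psi^{p-1}$ on $\bbr$. A nonzero coefficient of $\phi$ along a spherical harmonic of degree $l\geq1$ would be an eigenfunction with eigenvalue $-l(l+N-2)\leq-(N-1)<-\Lambda$. So $\phi$ depends only on $t$. Its Wronskian with $\Psi'$ is constant and integrable, hence zero.
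\end{proof}

By the Sobolev embedding, $A^{-1}$ maps $L^{\frac{p+1}{p}}(\cC)$ and $L^2(\cC)$ boundedly into $H$. Define, for $v\in H$ and for real numbers $x>0$ and $r$,
\[
G(v)=v-A^{-1}(v_+^p),\qquad\cN(x,r)=(x+r)_+^p-x^p-px^{p-1}r.
\]
Then $\Gamma(u)=\|G(v)\|$ for $u\geq0$. If $G(v)=0$, testing with $v_-$ shows that $v\geq0$. So the zeros of $G$ are $0$ and the $\Psi_s$.

\begin{lemma}\label{elem}
Let $v,w,r,r_n$ lie in a bounded subset of $H$, on which the constants may depend. Then:
\begin{enumerate}
\item[$(1)$] $\|G(v)-G(w)\|\lesssim\|v-w\|$;
\item[$(2)$] if $w>0$, then $\|A^{-1}\cN(w,r)\|\lesssim\|r\|^{\min\{p,2\}}$ and $\int_\cC w|\cN(w,r)|\lesssim\|r\|^2$;
\item[$(3)$] if $r_n\rightharpoonup0$, then $G(w+r_n)-G(w)-G(r_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(1)$ follows from $|v_+^p-w_+^p|\leq p(|v|+|w|)^{p-1}|v-w|$ and H\"older's inequality. For $(2)$, we have $|\cN(x,r)|\lesssim x^{p-2}r^2$ if $|r|\leq x/2$, and $|\cN(x,r)|\lesssim|r|^p$ otherwise. Thus, with $\gamma=\min\{p,2\}$,
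\[
|\cN(x,r)|\lesssim x^{p-\gamma}|r|^\gamma+|r|^p,\qquad x|\cN(x,r)|\lesssim x^{p-1}r^2+|r|^{p+1},
\]
and H\"older's inequality applies again. For $(3)$, which is a form of the Brezis-Lieb lemma \cite{BL}, use
\[
|(w+r_n)_+^p-w_+^p-(r_n)_+^p|\lesssim|w|^{p-1}|r_n|+|w||r_n|^{p-1}.
\]
It suffices to show that $\int_\cC|w|^{p+1-\alpha}|r_n|^\alpha\to0$ for $0<\alpha<p+1$. This holds because $|r_n|^\alpha$ is bounded in $L^{\frac{p+1}{\alpha}}$ and tends to zero locally in measure, hence weakly.
\end{proof}

\section{Profile decompositions}
In Sections 3--5 we assume \eqref{region}. Let $d_k(v)=\dist(v,\cZ_0^k)$, with $\cZ_0^0=\{0\}$. The following proposition is proved by the usual method of Struwe \cite{St} and Lions \cite{Li}. Because $G$ contains $v_+^p$, no sign condition has to be carried through the iteration.

\begin{proposition}\label{compact}
Let $G(v_n)\to0$ and $\|v_n\|^2\to\ell<\infty$. If $a=b$, assume that $\ell<S^{N/2}$. Then $\ell=k\|\Psi\|^2$ for an integer $k\geq0$, and $d_k(v_n)\to0$ along a subsequence.
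\end{proposition}
\begin{proof}
Suppose $\ell>0$. Pairing $G(v_n)$ with $v_n$ gives $\|(v_n)_+\|_{p+1}^{p+1}\to\ell$. We claim that $\|v_n\|_q\not\to0$ for some $q\in(2,2^*)$. If $a<b$, take $q=p+1$. If $a=b$, take any such $q$ and suppose that $\|v_n\|_q\to0$. The functions $w_n=(v_n-1)_+$ satisfy
\[
w_n^2+|(v_n)_+-w_n|^{2^*}\leq2|v_n|^q,\qquad|\nabla w_n|\leq|\nabla v_n|.
\]
So \eqref{sob} applied to $w_n$ gives $S\ell^{2/2^*}\leq\ell$ in the limit. This contradicts $\ell<S^{N/2}$ and proves the claim.

Summing the Sobolev inequality over the pieces $\cC_j=[j,j+1]\times\mathbb S^{N-1}$ gives
\[
\|v_n\|_q^q\lesssim\|v_n\|^2\sup_{j\in\mathbb Z}\|v_n\|_{L^q(\cC_j)}^{q-2}.
\]
By Rellich's theorem, after translating in $t$ and passing to a subsequence, $v_n\rightharpoonup w\neq0$ and $G(w)=0$. After one more translation, $w=\Psi$. Then $r_n=v_n-\Psi$ satisfies $\|r_n\|^2\to\ell-\|\Psi\|^2$, and $G(r_n)\to0$ by Lemma~\ref{elem}$(3)$. We repeat the argument with $r_n$. Each step lowers $\ell$ by $\|\Psi\|^2$, so after finitely many steps the remainder tends to zero.
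\end{proof}

\section{Stability in the critical point setting}
The aim of this section is the following local estimate, in which $v$ may change sign.

\begin{proposition}\label{local}
There is $\delta_0>0$ such that $d_\nu(v)\lesssim\omega(\|G(v)\|)$ whenever $d_\nu(v)+\|G(v)\|\leq\delta_0$.
\end{proposition}

\subsection{The distance in terms of the interaction}
For $\sigma=\sum_{j=1}^\nu\Psi_{s_j}$ with $s_1\leq\dots\leq s_\nu$, put
\[
R=\min_k(s_{k+1}-s_k),\qquad Q=e^{-\kappa R},
\]
and put $Q=0$ if $\nu=1$. An interval $[s_k,s_{k+1}]$ of length $R$ is called a shortest gap. On it $\sigma\gtrsim Q^{1/2}$, and at its midpoint $\sigma\sim Q^{1/2}$.

\begin{lemma}\label{error}
For every $\sigma\in\cZ_0^\nu$ we have $\|G(\sigma)\|\sim\omega(Q)$.
\end{lemma}
\begin{proof}
We may assume $\nu\geq2$. We have $G(\sigma)=-A^{-1}E$, where
\[
E=\sigma^p-\sum_j\Psi_{s_j}^p=\sum_j(\sigma^{p-1}-\Psi_{s_j}^{p-1})\Psi_{s_j},\qquad
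E'=p\sum_j(\sigma^{p-1}-\Psi_{s_j}^{p-1})\Psi_{s_j}'.
\]
By \eqref{psi}, $|E'|\leq p\kappa E$, so $\|E\|\lesssim\|E\|_2$. Since $\|E\|_2^2=-\langle G(\sigma),E\rangle$ and $\|G(\sigma)\|\lesssim\|E\|_2$, it follows that $\|G(\sigma)\|\sim\|E\|_2$.

Given $t$, let $r\leq r'$ be the two smallest of the numbers $|t-s_i|$, say $r=|t-s_j|$. Then $\sigma\sim\Psi_{s_j}$ at $t$, and $(\sigma^{p-1}-\Psi_{s_j}^{p-1})\Psi_{s_j}\leq E\leq\sigma^p-\Psi_{s_j}^p$. Hence
\[
E(t)\sim\Psi_{s_j}^{p-1}(\sigma-\Psi_{s_j})\sim e^{-\kappa(p-1)r-\kappa r'}.
\]
As $r'\geq\max\{r,R-r\}$, we obtain
\[
\|E\|_2^2\lesssim Q^2\int_0^{R/2}e^{2\kappa(2-p)r}dr+\int_{R/2}^\infty e^{-2\kappa pr}dr\lesssim\omega(Q)^2.
\]
Conversely, if $[s_k,s_{k+1}]$ is a shortest gap and $t=s_k+x$ with $-1\leq x\leq R/2$, then $r\leq|x|$ and $r'\leq R-x$. So $\|E\|_2^2\gtrsim Q^2\int_{-1}^{R/2}e^{2\kappa(2-p)x}dx\sim\omega(Q)^2$.
\end{proof}

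In the rest of this section we write $d=d_\nu(v)$ and $\Gamma=\|G(v)\|$, and assume that $d+\Gamma$ is small. The distance $d$ is attained. Indeed, if a center $s_j$ escaped to infinity along a minimizing sequence, then $\langle\sigma-v,\Psi_{s_j}\rangle\geq\|\Psi\|^2-o(1)$, because $\langle\Psi_{s_i},\Psi_{s_j}\rangle=\int_\cC\Psi_{s_i}^p\Psi_{s_j}>0$. This would give $d\geq\|\Psi\|$. Fixing a minimizer $\sigma$, we have
\[
v=\sigma+\rho,\qquad\|\rho\|=d,\qquad\langle\rho,\Psi_{s_j}'\rangle=0\quad(j=1,\dots,\nu).
\]
From now on $Q$ refers to this $\sigma$. It is small, since Lemmas~\ref{error} and \ref{elem}$(1)$ give
\begin{equation}\label{easy}
\omega(Q)\lesssim\Gamma+d.
\end{equation}

\begin{lemma}\label{linear}
If $d+\Gamma$ is small enough, then $d\lesssim\Gamma+\omega(Q)$.
\end{lemma}
\begin{proof}
Otherwise there are $v_n=\sigma_n+\rho_n$ as above, with centers $s_{j,n}$, such that $0<\|\rho_n\|\to0$ and $\|G(v_n)\|+\omega(Q_n)=o(\|\rho_n\|)$. Divide the identity
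\[
G(v_n)-G(\sigma_n)=\rho_n-pA^{-1}(\sigma_n^{p-1}\rho_n)-A^{-1}\cN(\sigma_n,\rho_n)
\]
by $\|\rho_n\|$. By Lemmas~\ref{error} and \ref{elem}$(2)$, the unit vectors $\phi_n=\rho_n/\|\rho_n\|$ satisfy
\begin{equation}\label{phin}
\phi_n-pA^{-1}(\sigma_n^{p-1}\phi_n)\to0\quad\text{in }H.
\end{equation}
Fix $j$. Since $Q_n\to0$, we have $\sigma_n(\cdot+s_{j,n})\to\Psi$ locally uniformly. So every weak limit $\phi$ of $\phi_n(\cdot+s_{j,n})$ satisfies $A\phi=p\Psi^{p-1}\phi$ and $\langle\phi,\Psi'\rangle=0$. By Lemma~\ref{nondeg}, $\phi=0$. Rellich's theorem and the decay of $\Psi$ now give
\[
\int_\cC\sigma_n^{p-1}\phi_n^2\lesssim\sum_j\int_\cC\Psi_{s_{j,n}}^{p-1}\phi_n^2\to0.
\]
Pairing \eqref{phin} with $\phi_n$ yields $\|\phi_n\|\to0$, a contradiction.
\end{proof}

\subsection{The interaction and the first integral}
Let $\overline w(t)$ be the mean of $w(t,\cdot)$ over the sphere. The map $w\mapsto\overline w$ is the orthogonal projection of $H$ onto the functions of $t$, and $\|\overline w\|_\infty\lesssim\|w\|$.

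\begin{lemma}\label{neck}
If $\nu\geq2$ and $d+\Gamma$ is small enough, then $Q\lesssim\Gamma+d^2$.
\end{lemma}
\begin{proof}
Let $y$ be the spherical mean of $v-G(v)=A^{-1}(v_+^p)$. Since $\overline\sigma=\sigma$,
\begin{equation}\label{close}
\|\overline v-y\|\leq\Gamma,\qquad\|v-y\|+\|y-\sigma\|_\infty\lesssim\Gamma+d.
\end{equation}
Moreover $y\in H^1(\bbr)$ solves $-y''+\kappa^2y=\overline{v_+^p}$, so
\[
y(t)=\frac1{2\kappa}\int_\bbr e^{-\kappa|t-s|}\,\overline{v_+^p}(s)\,ds.
\]
Therefore $y>0$, $y'$ is locally absolutely continuous, and $|y'|\leq\kappa y$. Write the equation as
\[
-y''+\kappa^2y-y^p=g,\qquad g=py^{p-1}(\overline v-y)+\overline{\cN(y,v-y)}.
\]
The function $P=V(y)-(y')^2$ tends to zero at infinity, and $P'=2gy'$. By \eqref{close} and Lemma~\ref{elem}$(2)$,
\begin{equation}\label{first}
\sup_\bbr|P|\leq2\kappa\int_\bbr|g|\,y\,dt\lesssim\Gamma+(\Gamma+d)^2.
\end{equation}

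Let $t_0$ be a minimum point of $y$ on a shortest gap. By \eqref{close}, $y\geq\Psi(0)/2$ at the ends of the gap, while $y$ is small at its midpoint. So $t_0$ is an interior point, $y'(t_0)=0$, and $y(t_0)$ is small. Hence $P(t_0)=V(y(t_0))\gtrsim y(t_0)^2$. By \eqref{close} and \eqref{first},
\[
Q\lesssim\sigma(t_0)^2\lesssim y(t_0)^2+(\Gamma+d)^2\lesssim\Gamma+d^2.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{local}:} If $\nu=1$, this is Lemma~\ref{linear}. If $\nu\geq2$, Lemmas~\ref{linear} and \ref{neck} give $Q\lesssim\Gamma+\omega(Q)^2$. Since $Q$ is small and $\omega(Q)^2=o(Q)$, we get $Q\lesssim\Gamma$. Then $d\lesssim\omega(\Gamma)$ by Lemma~\ref{linear} and \eqref{omega}.
\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of the estimate in Theorem~\ref{thmB}:} Let $u_n\geq0$ satisfy \eqref{window} and $\Gamma(u_n)\to0$, and let $v_n$ be their transforms. Along a subsequence, $\|v_n\|^2\to\ell$ with $|\ell-\nu\|\Psi\|^2|\leq\frac12\|\Psi\|^2$. If $a=b$, then $\ell<S^{N/2}$ by \eqref{threshold} and \eqref{ratio}. So Proposition~\ref{compact} applies, necessarily with $k=\nu$. It follows that, for $\delta$ small enough, the hypotheses of the theorem imply those of Proposition~\ref{local}. This proves \eqref{main}.
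\hfill$\Box$

\section{Stability in the functional inequality setting}
We use Ekeland's principle \cite{Ek} in the following form. If $F\geq0$ is continuous on $H$, $v\in H$ and $\lambda>0$, then there is $w$ such that $F(w)\leq F(v)$, $\|w-v\|\leq\lambda$ and $F(z)\geq F(w)-\lambda^{-1}F(v)\|z-w\|$ for all $z\in H$.

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thmA}:} Let $F(v)=\|v\|^2-\mu\|v\|_{p+1}^2\geq0$. If the theorem fails, there are $v_n$ with $\|v_n\|=1$ and $F(v_n)=o(\lambda_n^2)$, where $\lambda_n=\frac12\dist(v_n,\cZ)\in(0,\frac12]$. Ekeland's principle gives $w_n$ with
\begin{equation}\label{ek}
\|w_n\|\sim1,\qquad F(w_n)\to0,\qquad\dist(w_n,\cZ)\gtrsim\lambda_n,\qquad\|\nabla F(w_n)\|=o(\lambda_n).
\end{equation}
In particular $\|w_n\|_{p+1}\sim1$. By homogeneity we may multiply $w_n$ by a constant of either sign, keeping \eqref{ek}, so that
\[
\|w_n\|_{p+1}=\|\Psi\|_{p+1}=\mu^{\frac1{p-1}},\qquad\|(w_n)_-\|_{p+1}^{p+1}\leq\tfrac12\|\Psi\|_{p+1}^{p+1}.
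\]
Then $\|w_n\|^2\to\|\Psi\|^2$ and $g_n:=\frac12\nabla F(w_n)=w_n-A^{-1}(|w_n|^{p-1}w_n)$. By \eqref{ckn},
\[
-\langle g_n,(w_n)_-\rangle=\|(w_n)_-\|^2-\|(w_n)_-\|_{p+1}^{p+1}\geq\big(1-2^{-\frac{p-1}{p+1}}\big)\|(w_n)_-\|^2.
\]
So $\|(w_n)_-\|\lesssim\|g_n\|$, and $G(w_n)=g_n-A^{-1}((w_n)_-^p)$ has norm $o(\lambda_n)$. If $a=b$, then $\|\Psi\|^2<S^{N/2}$ by \eqref{ratio}. Thus Propositions~\ref{compact} and \ref{local}, with $\nu=1$, give $d_1(w_n)=o(\lambda_n)$ along a subsequence. This contradicts \eqref{ek}.
\hfill$\Box$

\section{Optimality of the rates and of the parameter region}
For fixed $w\in H$, Lemma~\ref{elem}$(3)$ and the weak convergence $\Psi_s\rightharpoonup0$ show that, as $s\to\infty$,
\begin{equation}\label{add}
\begin{gathered}
G(w+\Psi_s)\to G(w),\qquad\|w+\Psi_s\|^2\to\|w\|^2+\|\Psi\|^2,\\
\|w+\Psi_s\|_2^2\to\|w\|_2^2+\|\Psi\|_2^2.
\end{gathered}
\end{equation}
Let $\zeta=\theta_1\Psi^{\frac{p+1}{2}}$. Then $|\zeta|\lesssim\Psi$, and $\zeta$ is orthogonal to all functions of $t$. For small $\ve>0$, add $\nu-1$ distant bubbles, one at a time, to $\Psi+\ve\zeta$. By \eqref{add} we obtain positive functions $z_\ve$ with $\|z_\ve\|^2\to\nu\|\Psi\|^2$ as $\ve\to0$ and
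\begin{equation}\label{z}
d_\nu(z_\ve)=\ve\|\zeta\|,\qquad0<\|G(z_\ve)\|\leq\|G(\Psi+\ve\zeta)\|+\ve^2.
\end{equation}
Here $G(z_\ve)\neq0$ because $z_\ve$ depends on $\theta$.

\subsection{The rates}
\begin{proposition}\label{sharp}
Assume \eqref{region}. There are positive $v_\ve\in H$ such that, as $\ve\to0$,
\[
\|v_\ve\|^2\to\nu\|\Psi\|^2,\qquad0<\|G(v_\ve)\|\lesssim\ve,\qquad d_\nu(v_\ve)\gtrsim\omega(\ve).
\]
\end{proposition}
\begin{proof}
If $\nu=1$ or $p>2$, take $v_\ve=z_\ve$ and use \eqref{z} and Lemma~\ref{elem}$(1)$. Now let $\nu\geq2$ and $p\leq2$. Put $\lambda=1-\ve$, and let $y$ solve
\[
y''=\kappa^2y-y^p,\qquad y(0)=\lambda\Psi(0),\quad y'(0)=0.
\]
Then $(y')^2=V(y)-h$ with $h=V(\lambda\Psi(0))\sim\ve$. The function $V-h$ has two positive zeros, both simple: $\lambda\Psi(0)$ and a number $\eta\sim\ve^{1/2}$. So $y$ is even and periodic, with some period $T$, and decreases from $\lambda\Psi(0)$ to $\eta$ on $[0,T/2]$. Define
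\[
v_\ve(t)=\begin{cases}
\lambda\Psi(t),&t\leq0,\\
y(t),&0\leq t\leq(\nu-1)T,\\
\lambda\Psi(t-(\nu-1)T),&t\geq(\nu-1)T.
\end{cases}
\]
This function is positive and $C^1$. The residual $Av_\ve-v_\ve^p$ vanishes on the middle interval, and is a translate of $(\lambda-\lambda^p)\Psi^p$ on each tail. Hence $0<\|G(v_\ve)\|\lesssim\ve$.

As $\ve\to0$, we have $y\to\Psi$ in $C^1_{loc}(\bbr)$, and $T\to\infty$ because $y(T/2)\to0$. Fix $L>0$ with $\Psi(L)^{p-1}<\kappa^2/2$. For small $\ve$,
\[
\frac12\int_L^{T/2}(y')^2+\kappa^2y^2\leq\int_L^{T/2}(y')^2+\kappa^2y^2-y^{p+1}=-y(L)y'(L)\leq\kappa y(L)^2.
\]
Since $L$ can be arbitrarily large, $\|y-\Psi\|_{H^1(0,T/2)}\to0$. By evenness and periodicity, $\|v_\ve-\sum_{j=0}^{\nu-1}\Psi_{jT}\|\to0$. Thus $\|v_\ve\|^2\to\nu\|\Psi\|^2$ and $d:=d_\nu(v_\ve)\to0$.

Let $\sigma$ be a closest element of $\cZ_0^\nu$. Then $\|v_\ve-\sigma\|_\infty\lesssim d$, so $v_\ve\geq\Psi(0)/2$ at each center of $\sigma$. As $v_\ve$ is monotone on each tail and at least $\eta$ between the tails, $v_\ve\geq\eta$ on $[s_1,s_\nu]$. Evaluating at the midpoint of a shortest gap gives $\ve\lesssim Q+d^2$. By \eqref{omega} and \eqref{easy},
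\[
\omega(\ve)\lesssim\omega(Q)+\omega(d^2)\lesssim\ve+d.
\]
Since $p\leq2$, we have $\ve=o(\omega(\ve))$, and therefore $d\gtrsim\omega(\ve)$.
\end{proof}

By \eqref{EF} and \eqref{omega}, Proposition~\ref{sharp} completes the proof of Theorem~\ref{thmB}.

\subsection{The excluded parameters}
It remains to give the two counterexamples.

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thmC}:} $(1)$ On the curve $\Lambda=N-1$, so $A\zeta=p\Psi^{p-1}\zeta$ by \eqref{xi}. Hence $G(\Psi+\ve\zeta)=-A^{-1}\cN(\Psi,\ve\zeta)$, and $|\cN(\Psi,\ve\zeta)|\lesssim\ve^2\Psi^p$. By \eqref{z}, $\|G(z_\ve)\|\lesssim\ve^2$ while $d_\nu(z_\ve)\sim\ve$. Since $\omega(\ve^2)=o(\ve)$, estimate \eqref{main} fails. Moreover, Taylor's formula gives
\[
\|\Psi+\ve\zeta\|_{p+1}^{p+1}=\|\Psi\|^2+\frac{p+1}{2}\ve^2\|\zeta\|^2+O(\ve^3).
\]
So the deficit of $\Psi+\ve\zeta$ is $O(\ve^3)$, while its distance to $\cZ$ is $\ve\|\zeta\|$.

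$(2)$ Let $U$ be an Aubin-Talenti bubble, so that $-\Delta U=U^p$ in $\bbr^N$ and $\int|\nabla U|^2=S^{N/2}$. Take $|x_n|\to\infty$, and regard $B_n=|x|^{a_c}U(x-x_n)$ as a function on $\cC$. By \eqref{EF} with $a=0$,
\[
AB_n-B_n^p=(\kappa^2-a_c^2)B_n,\qquad\|B_n\|^2=S^{\frac N2}+(\kappa^2-a_c^2)\|B_n\|_2^2.
\]
Also $\|B_n\|_2^2=\int_{\bbr^N}|x|^{-2}U(x-x_n)^2dx\to0$: this is clear with $U$ replaced by a function in $C_c^\infty$, and follows for $U$ by density and Hardy's inequality. So $G(B_n)\to0$, and by \eqref{ratio} $\|B_n\|^2\to m\|\Psi\|^2$ with $m=(a_c/\kappa)^{N-1}$.

By assumption $1<m\leq\nu+\frac12$. The integer $k=\lfloor\nu+\frac12-m\rfloor$ therefore satisfies $0\leq k\leq\nu-1$ and $\nu-\frac12<m+k\leq\nu+\frac12$. Add $k$ distant bubbles to $B_n$, and multiply by a suitable constant tending to $1$. By \eqref{add} and Lemma~\ref{elem}$(1)$, we obtain positive $v_n$ with
\[
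G(v_n)\to0,\qquad\|v_n\|^2=\Big(m+k-\frac1n\Big)\|\Psi\|^2,\qquad\|v_n\|_2^2\to k\|\Psi\|_2^2.
\]
These satisfy \eqref{window} for large $n$. But every $\sigma\in\cZ_0^\nu$ has $\|\sigma\|_2^2\geq\nu\|\Psi\|_2^2$. Hence $d_\nu(v_n)\geq\kappa(\sqrt\nu-\sqrt k)\|\Psi\|_2-o(1)$.
\hfill$\Box$

\end{document}
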